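\documentclass[letterpaper,12pt]{amsart}
\title[The Secant Ideal of the Second Hypersimplex]{A Short Proof of Sullivant's Theorem on the Secant Ideal of the Second Hypersimplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\ini}{\mathrm{in}_\prec}

\begin{document}

\begin{abstract}
We give a short proof of Sullivant's theorem that circular term orders are $2$-delightful for the toric ideal of the second hypersimplex, with the master polynomials and the off-diagonal $3\times 3$ minors as a Gr\"obner basis of the secant ideal. The proof is self-contained and works over any field. It replaces the classification of odd cycles by an argument about disjoint intervals, and prolongations by a product formula.
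\end{abstract}

\maketitle

\section{Introduction}

The secant variety of a projective variety $X$ is the smallest variety containing every line through two points of $X$. If $I$ is the ideal of $X$, the equations of the secant variety form the secant ideal $I^{\{2\}}$. Simis and Ulrich \cite{Simis2000} showed that $\ini(I^{\{2\}})\subseteq\ini(I)^{\{2\}}$ for every term order $\prec$. Following Sturmfels and Sullivant \cite{Sturmfels2006}, the order is called \emph{$2$-delightful} for $I$ if the two sides are equal.

Let $I_n$ be the toric ideal of the second hypersimplex $\Delta(2,n)$. Its secant ideal consists of the polynomial constraints of the Gaussian two-factor model. Sullivant \cite{Sullivant2009} proved that circular term orders are $2$-delightful for $I_n$, as conjectured in \cite{Drton2007}, and found an explicit Gr\"obner basis of $I_n^{\{2\}}$. Later, Brouwer and Draisma \cite{Brouwer2011} obtained a Gr\"obner basis for a lexicographic order by computer, and Drton, Grosdos, Portakal and Sturma \cite{Drton2023} applied circular orders to certain sparse two-factor models. We know of no proof of Sullivant's theorem other than the original one. That proof classifies the induced odd cycles in the graph of noncrossing chords of an $n$-gon and attaches polynomials to them. It uses a theorem on prolongations \cite{Sidman2006} to place these polynomials in the secant ideal, counts crossings to show that they are nonzero, and treats repeated indices by a further specialization.

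This note proves the same theorem (Theorem \ref{thm:main}) without the classification, the prolongations, the crossing count or the specialization. We keep Sullivant's polynomials and the comparison with $\ini(I_n)^{\{2\}}$. The main new step is Lemma \ref{lem:coil}: if no chord crosses all the members of a set of chords, then $2k+1$ of their arcs fit disjointly into $k$ turns around the circle. Taking $k$ minimal gives one inequality, which both produces a master polynomial and determines its leading term. References are given for attribution only, and the two background facts that we need are proved again in a few lines each.

\section{Initial Ideals and Chords of a Polygon}

This section fixes notation, proves the two background facts, and then shows when a set of chords splits into two pairwise crossing sets.

Fix $n\geq 3$ and label the vertices of a regular $n$-gon cyclically by $\zz/n$. A \emph{chord} $ab$ is an unordered pair of distinct vertices. We name vertices by arbitrary integers. An \emph{arc} is an integer interval $[a,b]$ with $0<b-a<n$, and it is an arc \emph{of} the chord $ab$. Up to translation by multiples of $n$, this chord has the two arcs $[a,b]$ and $[b,a+n]$, and its \emph{length} is $\min(b-a,\,a+n-b)$. Two chords \emph{cross} if they meet as closed segments, so a common endpoint counts as a crossing. Thus, if $[p,q]$ is an arc, the chords crossing $pq$ are those that can be written as
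\begin{equation}\label{eq:cross}
ab \quad\text{with}\quad p\leq a\leq q\leq b\leq p+n .
\end{equation}
A \emph{thrackle} is a set of pairwise crossing chords.

Let $\kk$ be a field and let $R$ be the polynomial ring over $\kk$ with one variable $x_{ab}=x_{ba}$ for each chord. The \emph{support} of a monomial is the set of chords that occur in it. A monomial is \emph{standard} for an ideal $I$ if it is not in $\ini(I)$. The secant ideal $I^{\{2\}}$ is the kernel of the homomorphism
$$\delta_I:R\to R/I\otimes_\kk R/I,\qquad x_{ab}\mapsto x_{ab}\otimes 1+1\otimes x_{ab}.$$
Take variables $t_a,u_a$ for $a\in\zz/n$. The ideal $I_n$ is the kernel of $\phi:x_{ab}\mapsto t_at_b$, and so $I_n^{\{2\}}$ is the kernel of
$$\psi:R\to\kk[t,u],\qquad x_{ab}\mapsto t_at_b+u_au_b .$$

\begin{defn}
Group the variables into blocks by the length of their chords, shortest first, and choose any term order on each block. The resulting \emph{circular term order} compares two monomials in the first block in which they differ.
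\end{defn}

From now on $\prec$ is a circular term order. The first background fact is due to De Loera, Sturmfels and Thomas.

\begin{prop}[\cite{Deloera1995}]\label{prop:toric}
If $a<b<c<d<a+n$, then
\begin{equation}\label{eq:move}
x_{ab}x_{cd}\succ x_{ac}x_{bd}\qquad\text{and}\qquad x_{ad}x_{bc}\succ x_{ac}x_{bd}.
\end{equation}
Every monomial supported on a thrackle is standard for $I_n$.
\end{prop}

\begin{proof}
Fix two opposite sides of the quadrilateral $abcd$. Every arc of a diagonal properly contains an arc of one of these sides. So the shorter of the two sides is shorter than both diagonals, which gives \eqref{eq:move}.

Write a monomial supported on a thrackle as $x_{a_1b_1}\cdots x_{a_rb_r}$, with $1\leq a_s<b_s\leq n$ and the pairs in lexicographic order. Since the chords cross, $a_1\leq\dots\leq a_r\leq b_1\leq\dots\leq b_r$. Hence no other monomial in the same fiber of $\phi$ is supported on a thrackle. By \eqref{eq:move}, the smallest monomial in the fiber is supported on a thrackle, so it is the given one. The coefficients of an element of $I_n$ sum to zero on each fiber, so this monomial cannot be its leading monomial.
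\end{proof}

The second background fact holds for any term order.

\begin{prop}[\cite{Simis2000,Sturmfels2006}]\label{prop:secant}
Let $I\subseteq R$ be an ideal. Then $\ini(I)^{\{2\}}$ is a monomial ideal containing $\ini(I^{\{2\}})$, and it contains no product of two coprime standard monomials of $I$.
\end{prop}

\begin{proof}
Put $J=\ini(I)$. The tensors $x^\alpha\otimes x^\beta$ of standard monomials form a basis of both $R/I\otimes R/I$ and $R/J\otimes R/J$. In this basis $\delta_J(x^w)$ is the sum $T_w=\sum\binom{w}{\alpha}x^\alpha\otimes x^\beta$ over the standard pairs with $\alpha+\beta=w$. Different $T_w$ involve different basis elements, so $J^{\{2\}}$ is spanned by the monomials $x^w$ with $T_w=0$. A coprime standard pair has coefficient $1$ in $T_w$, which proves the last claim.

Modulo $I$, a nonstandard monomial is a combination of smaller standard ones. So $\delta_I(x^w)$ is $T_w$ plus a combination of basis elements with $x^{\alpha+\beta}\prec x^w$. If $x^w$ is the leading monomial of an element of $\ker\delta_I$, then nothing can cancel $T_w$, and hence $T_w=0$.
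\end{proof}

By these two propositions, a monomial lies outside $\ini(I_n)^{\{2\}}$ whenever its support splits into two thrackles. We will see that only two configurations can prevent such a splitting.

\begin{defn}
A \emph{nested triple} consists of chords $a_1b_1,a_2b_2,a_3b_3$ with
$$a_1<a_2<a_3<b_3<b_2<b_1<a_1+n .$$
Let $k\geq 1$ and $m=2k+1$. A \emph{coil} with $k$ turns is a sequence of arcs $[a_l,b_l]$, $l\in\zz$, such that
$$b_l<a_{l+1},\qquad a_{l+m}=a_l+kn,\qquad b_{l+m}=b_l+kn .$$
Its chords are $a_1b_1,\dots,a_mb_m$. The coil is \emph{tight} if
\begin{equation}\label{eq:tight}
a_{l+3}\leq b_l+n\qquad\text{for all } l .
\end{equation}
\end{defn}

Any $2k+1$ disjoint arcs within $kn$ consecutive integers extend periodically to a coil. A \emph{transversal} of a set $E$ of chords is a chord, not necessarily in $E$, that crosses every member of $E$.

\begin{lemma}\label{lem:coil}
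A set $E$ of chords with no transversal contains the chords of a tight coil.
\end{lemma}

\begin{proof}
We consider only arcs of chords in $E$. Every window $[p+1,p+n-1]$ contains two disjoint arcs. Indeed, otherwise the arcs in the window meet pairwise, so some integer $q$ of the window lies in all of them. Each chord of $E$ has an arc in the window or has $p$ as an endpoint, so $pq$ would be a transversal.

Placing $n$ windows side by side gives $2n$ disjoint arcs within $(n-1)n$ consecutive integers. Dropping one of them gives a coil with $n-1$ turns. Among all coils with chords in $E$, choose one whose number $k$ of turns is smallest. If $k=1$, it is tight because $a_{l+3}=a_l+n$. If $k\geq 2$ and $a_{l+3}>b_l+n$ for some $l$, then
$$b_{l+m}-a_{l+3}=b_l+kn-a_{l+3}<(k-1)n .$$
The $2k-1$ arcs numbered $l+3,\dots,l+m$ then give a coil with $k-1$ turns, a contradiction.
\end{proof}

A set with a transversal is handled by the simplest case of Mirsky's argument \cite{Mirsky1971}. Partial orders are used in a similar way for determinantal ideals in \cite{Sturmfels2006}.

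\begin{lemma}\label{lem:split}
A set $E$ of chords that has a transversal and contains no nested triple is a disjoint union of two thrackles.
\end{lemma}

\begin{proof}
Let $pq$ be a transversal, and fix a representation \eqref{eq:cross} of each chord in $E$. Say that $ab$ \emph{encloses} $a'b'$ if $a<a'$ and $b'<b$. If neither of two chords encloses the other, we can name them so that $a\leq a'\leq b\leq b'\leq a+n$, and they cross. Hence the chords of $E$ that enclose no chord of $E$ form a thrackle. So do the remaining chords, since if one of them enclosed another, $E$ would contain a nested triple.
\end{proof}

\section{Master Polynomials of Coils}

In this section we show that tight coils and nested triples give leading monomials of elements of $I_n^{\{2\}}$, and deduce the main theorem. An \emph{off-diagonal $3\times3$ minor} is a determinant $\det(x_{ab})_{a\in A,\,b\in B}$, where $A$ and $B$ are disjoint sets of three vertices.

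\begin{thm}[{\cite[Theorem 3.1]{Sullivant2009}}]\label{thm:main}
For every circular term order $\prec$ we have
$$\ini(I_n^{\{2\}})=\ini(I_n)^{\{2\}},$$
and the master polynomials together with the off-diagonal $3\times3$ minors are a Gr\"obner basis of $I_n^{\{2\}}$.
\end{thm}

Let $C$ be a tight coil with $k$ turns, and let $m=2k+1$. By \eqref{eq:tight},
\begin{equation}\label{eq:chain}
b_{l-1}<a_l<b_l<a_{l+1}<b_{l+1}<a_{l+2}\leq b_{l-1}+n\qquad\text{for all } l.
\end{equation}
Given $S\subseteq\zz/m$, exchange the two ends of each gap indexed by $S$. That is, let $(b_l^S,a_{l+1}^S)$ be $(a_{l+1},b_l)$ if $l\in S$, and $(b_l,a_{l+1})$ otherwise. By \eqref{eq:chain}, each $[a_l^S,b_l^S]$ is an arc.

\begin{defn}\label{def:master}
The \emph{master polynomial} of the tight coil $C$ is
$$f_C=\sum_{S\subseteq\zz/m}(-1)^{|S|}M_S,\qquad\text{where}\quad M_S=\prod_{l\in\zz/m}x_{a_l^Sb_l^S}.$$
\end{defn}

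\begin{ex}
For $n=6$, the arcs $[1,2],[3,4],[5,6]$ give a tight coil with one turn. Here $f_C$ is the cubic obtained by antisymmetrizing $x_{12}x_{34}x_{56}$ in the pairs $\{2,3\}$, $\{4,5\}$ and $\{6,1\}$. For $n=5$, the arcs $[1,2],[3,4],\dots,[9,10]$ give a tight coil with two turns. Here $M_\emptyset=x_{12}x_{34}x_{15}x_{23}x_{45}$, and $f_C$ is the pentad of factor analysis. \qed
\end{ex}

In \cite{Sullivant2009} the same polynomials are indexed by \emph{admissible sequences}. Lifted to $\zz$, these are the sequences with
$$i_s\leq j_s<i_{s+1},\qquad i_{s+m}=i_s+n,\qquad j_{s+m}=j_s+n,$$
and with $i_s<j_{s+k-1}$, which is automatic unless $k=1$. The polynomial defined there is the antisymmetrization of $\prod_{s=1}^m x_{i_sj_{s+k-1}}$ in the $m$ pairs of symbols $\{j_s,i_{s+1}\}$. The two definitions differ only by a renumbering.

\begin{lemma}\label{lem:index}
The rule $a_l=i_{kl}$, $b_l=j_{kl+k-1}$ is a bijection from admissible sequences to tight coils, and it matches their master polynomials. The $m$ chords of a tight coil are distinct.
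\end{lemma}

\begin{proof}
On sequences with the stated periodicities, the rule has the inverse $i_s=a_{-2s}+sn$, $j_{s+k-1}=b_{-2s}+sn$. Since $k$ is prime to $m$, it matches the conditions $i_s<j_{s+k-1}$ with $a_l<b_l$, and the chords $i_sj_{s+k-1}$ with the chords $a_lb_l$. For $s=kl+k-1$ it gives
$$(i_s,\ j_s,\ i_{s+1})=(a_{l+3}-n,\ b_l,\ a_{l+1}).$$
So $i_s\leq j_s<i_{s+1}$ becomes \eqref{eq:tight} together with $b_l<a_{l+1}$, and the exchanged pairs are the same. These inequalities imply \eqref{eq:chain}, so the intervals $[a_l,b_l]$ are arcs.

Each of the congruences $i_r\equiv i_s$ and $i_r\equiv j_s$ modulo $n$ forces $r\equiv s$ modulo $m$. So if the chords $i_rj_{r+k-1}$ and $i_sj_{s+k-1}$ coincide, then modulo $m$ either $r\equiv s$ or $r-s\equiv k-1\equiv s-r$. As $m$ is odd, $r\equiv s$ in both cases.
\end{proof}

Membership in the secant ideal is a parity argument. Odd cycles play a similar role for secant varieties of Segre and Segre--Veronese varieties \cite{Landsberg2004,Raicu2012}.

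\begin{lemma}\label{lem:belong}
For every tight coil $C$ we have $f_C\in I_n^{\{2\}}$.
\end{lemma}

\begin{proof}
Write $t(a)=t_a$ and $u(a)=u_a$. Expand $\psi(M_S)$ by choosing a letter $v_l\in\{t,u\}$ in the $l$th factor. The choice $v$ contributes $\prod_l v_l(b_l^S)\,v_{l+1}(a_{l+1}^S)$, and the $l$th factor of this product depends on $S$ only through whether $l\in S$. Therefore
$$\psi(f_C)=\sum_{v\in\{t,u\}^{\zz/m}}\ \prod_{l\in\zz/m}\bigl(v_l(b_l)\,v_{l+1}(a_{l+1})-v_l(a_{l+1})\,v_{l+1}(b_l)\bigr).$$
Since $m$ is odd, every $v$ has $v_l=v_{l+1}$ for some $l$, and that factor is zero.
\end{proof}

We find leading terms by the quadratic moves \eqref{eq:move}, an approach sketched in \cite{Sullivant2009}. Tightness ensures that no move increases the monomial.

\begin{lemma}\label{lem:lead}
For every tight coil $C$, the leading term of $f_C$ is $M_\emptyset=\prod_{l=1}^m x_{a_lb_l}$.
\end{lemma}

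\begin{proof}
Let $l\notin S$, and put $p=a_l^S$ and $q=b_{l+1}^S$. Adding $l$ to $S$ replaces the factor $x_{pb_l}x_{a_{l+1}q}$ of $M_S$ by $x_{pa_{l+1}}x_{b_lq}$. By \eqref{eq:chain},
$$p<b_l<a_{l+1}<q\leq p+n,$$
and the last inequality is strict when $S=\emptyset$. If $q<p+n$, the monomial decreases by \eqref{eq:move}. If $q=p+n$, it does not change. Adding elements one at a time, we get $M_S\prec M_\emptyset$ for every nonempty $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The master polynomials lie in $I_n^{\{2\}}$ by Lemma \ref{lem:belong}. So do the off-diagonal $3\times3$ minors, because $\psi$ turns their matrices into sums of two matrices of rank one. Let $L$ be the ideal generated by the leading monomials of all these polynomials. Proposition \ref{prop:secant} gives inclusions of monomial ideals
$$L\subseteq\ini(I_n^{\{2\}})\subseteq\ini(I_n)^{\{2\}}.$$

For a nested triple, the minor $\det(x_{a_rb_s})$ has leading monomial $x_{a_1b_1}x_{a_2b_2}x_{a_3b_3}$. Indeed, any other monomial $\prod_r x_{a_rb_{\pi(r)}}$ of the minor has indices $r<s$ with $a_r<a_s<b_{\pi(r)}<b_{\pi(s)}$, and exchanging $\pi(r)$ and $\pi(s)$ increases it by \eqref{eq:move}.

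Now let $M$ be a monomial outside $L$, with support $E$. By the previous paragraph, $E$ contains no nested triple. Nor does it contain the chords of a tight coil, since these are distinct and the product of their variables is in $L$ (Lemmas \ref{lem:index} and \ref{lem:lead}). So $E$ has a transversal by Lemma \ref{lem:coil}, and it is a disjoint union of two thrackles by Lemma \ref{lem:split}. By Proposition \ref{prop:toric}, $M$ is a product of two coprime standard monomials of $I_n$, and by Proposition \ref{prop:secant} it lies outside $\ini(I_n)^{\{2\}}$. Both inclusions are therefore equalities.
\end{proof}

The proof also describes the standard monomials without any reference to the generators of high degree.

\begin{cor}
For a circular term order, a monomial is standard for $I_n^{\{2\}}$ if and only if its support has a transversal and contains no nested triple.
\end{cor}

\begin{proof}
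We have just seen that every monomial outside $L$ has these two properties, and that every monomial with these properties lies outside $\ini(I_n)^{\{2\}}$. Both ideals equal $\ini(I_n^{\{2\}})$.
\end{proof}

Finally, a transversal amounts to two points of the circle that pierce all the arcs of the given chords. The existence of a coil in Lemma \ref{lem:coil} is thus an elementary relative of the rounding theorems for packing and covering by circular arcs, which are known from cyclic scheduling \cite{Bartholdi1980,Gijswijt2005}.

\end{document}
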